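# A one-page proof of the fundamental expansion of the dual lexical functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Daugherty proved that the coefficients of the dual lexical functions in the fundamental basis count standard maj-divisible tableaux. Their proof imports a theorem on necklaces that rests on cyclic sieving. We prove their result from the definitions in about a page, including the necklace theorem. The key step is to cut a word into blocks and then rotate a block. An independent supplement gives a bijective proof of the necklace theorem.

## 1. Introduction

### The theorem

For a word $w=w_1\cdots w_m$ in the positive integers, put
$$x^w=x_{w_1}\cdots x_{w_m},\qquad \operatorname{maj}w=\sum_{i<m:\ w_i>w_{i+1}}i .$$
The *content* of $w$ is its multiset of letters. A *necklace word* is a word that is lexicographically least among its rotations.

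Let $\alpha=(\alpha_1,\dots,\alpha_\ell)\vDash n$. A *filling* $T$ of shape $\alpha$ consists of rows $T_1,\dots,T_\ell$, listed from bottom to top, where $T_i$ is a word of length $\alpha_i$. Put $x^T=\prod_i x^{T_i}$, and consider the condition
$$\min T_1<\min T_2<\dots<\min T_\ell. \tag{1}$$

- $T$ is a *lexical tableau* if (1) holds and every row is a necklace word. A necklace word begins with its least letter, so here (1) says that the first column strictly increases.
- $T$ is *maj-divisible* if (1) holds and $\alpha_i\mid\operatorname{maj}T_i$ for every $i$.

The *dual lexical function* $\mathfrak L^*_\alpha$ is the sum of $x^T$ over the lexical tableaux of shape $\alpha$.

We read the rows from top to bottom, each from left to right. A filling $S$ is *standard* if its entries are $1,\dots,n$. Its *descents* are the $i$ such that $i+1$ is read before $i$. It has *descent composition* $\beta$ if its descent set is $\operatorname{Set}(\beta)=\{\beta_1,\beta_1+\beta_2,\dots\}\setminus\{n\}$. Let $J_{\alpha,\beta}$ count the standard maj-divisible fillings of shape $\alpha$ with descent composition $\beta$.

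The fundamental basis of $\mathrm{QSym}_n$ is
$$F_\beta=\sum_{\substack{a_1\le\dots\le a_n\\ a_i<a_{i+1}\text{ for }i\in\operatorname{Set}(\beta)}}x_{a_1}\cdots x_{a_n}\qquad(\beta\vDash n).$$
Its dual is the ribbon basis $(R_\beta)$ of $\mathrm{NSym}_n$.

**Theorem 1** (Campbell–Daugherty [CD, Theorem 4.10 and Corollary 4.6]). *The functions $\mathfrak L^*_\alpha$, $\alpha\vDash n$, form a basis of $\mathrm{QSym}_n$. If $(\mathfrak L_\alpha)$ is the dual basis, then*
$$\mathfrak L^*_\alpha=\sum_{\beta\vDash n}J_{\alpha,\beta}F_\beta
\qquad\text{and}\qquad
R_\beta=\sum_{\alpha\vDash n}J_{\alpha,\beta}\,\mathfrak L_\alpha .$$

This is the deepest of the three results highlighted in [CD]. For completeness, Section 3 proves the other two.

### Previous proofs

The difficulty lies in the one-row case, which is the following identity for words of length $m$:
$$\sum_{w\text{ a necklace word}}x^w=\sum_{m\,\mid\,\operatorname{maj}w}x^w. \tag{2}$$
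It is equivalent to a case of the Kraśkiewicz–Weyman theorem [KW]. Campbell and Daugherty quote it from Ahlbach and Swanson [AS1, Theorem 1.7]. Those authors deduce it from the cyclic sieving theorem for words, which Reiner, Stanton and White [RSW] obtained from theorems of Springer and MacMahon. A longer combinatorial proof is in [AS2]. Jöllenbeck and Schocker [JS] gave a short proof of the Kraśkiewicz–Weyman theorem using Lie idempotents.

The simplest earlier route to (2) that we know has three stages (compare [De, RSW]):

1. Prove MacMahon's theorem that the distribution of maj on words of given content is a $q$-multinomial coefficient, or prove its symmetric-function equivalent.
2. Evaluate that formula at roots of unity, by taking a limit or by the $q$-Lucas theorem.
3. Average over the roots of unity.

### What is new

Lemma 2 replaces the first two stages by a two-paragraph cancellation. The distribution of maj is never computed. The proof therefore needs no MacMahon theorem, $q$-binomial coefficients, limits or representation theory.

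Rotating a whole word does not suffice. At a primitive $d$th root of unity, it cancels only words whose number of cyclic descents is not divisible by $d$. Cutting into blocks of length $d$ removes this obstacle, since a nonconstant block has between $1$ and $d-1$ cyclic descents.

The identity in Lemma 2 is known, and both moves have precedents. The effect of rotation on maj goes back to Klyachko [Kl] and is used for special cases of cyclic sieving in [MRS]. Factorization into blocks at roots of unity occurs in [LST], and Sagan [Sa] uses cyclic actions on blocks to prove $q$-congruences. To our knowledge, the resulting direct proof of (2) is new.

After (2) we follow the plan of [CD], which is to replace the rows and then standardize as in [Ge]. Here there are two further savings. One observation about comparisons replaces the two-way verification in [CD, Theorem 3.11]. A leading monomial replaces the triangularity argument in [CD, Proposition 3.5]. The intermediate expansions in the monomial and complete bases are not needed.

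Section 2 is the entire proof, and it uses no cited result.

## 2. Proof of Theorem 1

Put $p_d=\sum_a x_a^d$ and $G_m(q)=\sum_w q^{\operatorname{maj}w}x^w$, where $w$ runs over all words of length $m$.

**Lemma 2.** *If $\zeta$ is a primitive $d$th root of unity and $d\mid m$, then $G_m(\zeta)=p_d^{\,m/d}$.*

*Proof.* Cut each word into blocks of length $d$. A descent between two blocks has position divisible by $d$. A descent inside a block has the same position modulo $d$ in the block as in the word. Hence $G_m(\zeta)=G_d(\zeta)^{m/d}$.

For a word $w$ of length $d$, call $i\in\mathbb Z/d$ a *cyclic descent* if $w_i>w_{i+1}$, with indices modulo $d$. The cyclic descents sum to $\operatorname{maj}w$ modulo $d$. Let $A_c$ be the part of $G_d(\zeta)$ contributed by words with exactly $c$ cyclic descents; necessarily $0\le c<d$. Moving the last letter to the front permutes these words and adds $1$ to each cyclic descent. So $A_c=\zeta^cA_c$, which forces $A_c=0$ unless $c=0$. The words with $c=0$ are the constant words, so $G_d(\zeta)=A_0=p_d$. ∎

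**Proof of (2).** Let $\rho$ be rotation by one place on words of length $m$, and let $\omega$ be a primitive $m$th root of unity. If $\omega^j$ has order $d$, then $\rho^j$ permutes the positions in $m/d$ cycles of length $d$. A word is fixed exactly when it is constant on each cycle. With Lemma 2, this gives
$$\sum_{w:\ \rho^jw=w}x^w\;=\;p_d^{\,m/d}\;=\;\sum_w\omega^{j\operatorname{maj}w}x^w. \tag{3}$$
Average over $j=0,\dots,m-1$. On the right, $w$ gets weight $1$ if $m\mid\operatorname{maj}w$, and weight $0$ otherwise. On the left, a word with $t$ distinct rotations is fixed for $m/t$ values of $j$, so it gets weight $1/t$. Each rotation class thus contributes its monomial once. This proves (2).

**The fundamental expansion.** Condition (1) depends only on the contents of the rows. Applying (2) to each row therefore gives
$$\mathfrak L^*_\alpha=\sum_{T\text{ maj-divisible of shape }\alpha}x^T. \tag{4}$$

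Given any filling $T$, sort its cells by their entries, breaking ties by reading order. Numbering the cells in this order gives a standard filling $\operatorname{std}T$.

Fix a standard filling $S$ with descent composition $\beta$, and let $a_i$ be the entry of $T$ in the cell where $S$ has $i$. Then $\operatorname{std}T=S$ says exactly that $a_1\le\dots\le a_n$, with $a_i<a_{i+1}$ at each descent $i$ of $S$. Hence
$$\sum_{T:\ \operatorname{std}T=S}x^T=F_\beta. \tag{5}$$

If $S=\operatorname{std}T$ and the cell $u$ is read before the cell $v$, then
$$T(u)>T(v)\iff S(u)>S(v).$$
These comparisons decide whether a filling is maj-divisible. They determine the descents in each row. Moreover, $\min T_{i+1}>\min T_i$ says that some cell $v$ of row $i$ has $T(u)>T(v)$ for all cells $u$ of row $i+1$, which is read earlier. So $T$ is maj-divisible if and only if $\operatorname{std}T$ is. Now (4) and (5) give $\mathfrak L^*_\alpha=\sum_\beta J_{\alpha,\beta}F_\beta$.

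**The basis and its dual.** By (1), all entries in row $i$ of a lexical tableau are at least $i$. Filling each row $i$ with $i$'s gives a lexical tableau. So the leading monomial of $\mathfrak L^*_\alpha$, in lexicographic order with $x_1>x_2>\cdots$, is $x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}$. These monomials are distinct, so the $\mathfrak L^*_\alpha$ are linearly independent. They are as numerous as the $F_\beta$, so they form a basis. Finally, the coefficient of $\mathfrak L_\alpha$ in $R_\beta$ is $\langle R_\beta,\mathfrak L^*_\alpha\rangle=J_{\alpha,\beta}$. ∎

## 3. The other two highlighted theorems

Grinberg's bilinear product $\prec$ is given by $x^u\prec x^v=x^ux^v$ if $\min u<\min v$, and $x^u\prec x^v=0$ otherwise. The empty word has minimum $\infty$.

**Proposition 3** [CD, Theorem 4.2]. *If $N_m=\operatorname{ch}\operatorname{Ind}_{C_m}^{S_m}\mathbf 1$, then*
$$\mathfrak L^*_\alpha=N_{\alpha_1}\prec(N_{\alpha_2}\prec(\cdots\prec(N_{\alpha_\ell}\prec1)\cdots)).$$

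*Proof.* By Frobenius reciprocity, $N_m=\frac1m\sum_{g\in C_m}p_{\operatorname{type}(g)}$. This is the average of the middle term of (3), so it is the generating function of necklace words of length $m$. The iterated product retains exactly the tuples of necklace words that satisfy (1). ∎

**Proposition 4** [CD, Theorem 5.4]. *Let $\lambda\vdash n$ have column lengths $\lambda'_1,\dots,\lambda'_m$. The standard lexical tableaux of shape $\lambda$ with increasing columns are in bijection with the $n$-step paths in $\mathbb Z_{\ge0}^{m-1}$ from $0$ to $(\lambda'_1-\lambda'_j)_{j=2}^m$ with steps $(1,\dots,1),-\mathbf e_1,\dots,-\mathbf e_{m-1}$.*

*Proof.* Encode a standard filling with increasing columns by the word whose $t$th letter is the column containing $t$. This is a bijection onto the words with $\lambda'_j$ copies of each $j$.

A row of distinct entries is a necklace word exactly when it starts with its minimum. So the filling is lexical exactly when the $i$th $1$ precedes the $i$th $j$ for all $j>1$ and $i\le\lambda'_j$. Equivalently, every prefix has at least as many $1$'s as $j$'s.

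Read $1$ as the step $(1,\dots,1)$ and $j>1$ as $-\mathbf e_{j-1}$. The prefix condition says that the path stays in the orthant. Every path in the statement arises, since its length and endpoint determine the number of steps of each kind. ∎

## 4. Supplement: a bijection for (2)

Nothing above depends on this section. It gives a second proof of (2), which is longer but bijective. Equidistribution of this kind is the one step that Ahlbach and Swanson leave non-bijective in their proof of the Kraśkiewicz–Weyman theorem [AS1].

Let $\operatorname{inv}w$ count the pairs $i<j$ with $w_i>w_j$. Foata [Fo] constructed a content-preserving bijection $\Phi$ on words with $\operatorname{inv}\Phi(w)=\operatorname{maj}w$. Composing it with the case $r=0$ below proves (2).

A *necklace* is a rotation class of words. Its *frequency* is the largest $f$ such that its words are $f$th powers. The frequency divides the multiplicity of every letter.

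**Theorem 5.** *Let $B$ be a multiset of $m\ge1$ letters from a totally ordered alphabet, and let $r\in\mathbb Z$. The construction below is a bijection from the words of content $B$ with $\operatorname{inv}\equiv r\pmod m$ to the necklaces of content $B$ whose frequency divides $r$.*

*Proof.* We induct on $m$, for all alphabets and all $r$ at once. Let $z$ be the largest letter of $B$, and let $k$ be its multiplicity. If $k=m$, both sets are singletons when $m\mid r$ and are empty otherwise. Assume $k<m$.

**Step 1: change the modulus.** Fix the subword $v$ of letters other than $z$. A word $w$ is then determined by the set $P\subseteq\{1,\dots,m\}$ of positions of $z$, and
$$\operatorname{inv}w=C-\sum_{s\in P}s,\qquad C=\operatorname{inv}v+km-\binom k2. \tag{6}$$
Let $X$ be the set of integer sequences $t_1<\dots<t_k$ with $t_k<t_1+m$ and sum $C-r$.

Reduction modulo $m$ maps $X$ bijectively to the sets $P$ with sum $\equiv C-r\pmod m$. Indeed, the possible lifts of $P$ are the runs of $k$ consecutive elements of $P+m\mathbb Z$, and passing to the next run adds $m$ to the sum.

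Translating a sequence so that $t_k=m$ maps $X$ bijectively to the sets $P\ni m$ with sum $\equiv C-r\pmod k$. This holds because translation by $1$ adds $k$ to the sum.

Letting $v$ vary, we have matched the words with $\operatorname{inv}\equiv r\pmod m$ to the words that end in $z$ and have $\operatorname{inv}\equiv r\pmod k$.

**Step 2: deal the letters.** A *syllable* is a word that ends in $z$ and contains no other $z$. Order words lexicographically, with a proper prefix counting as smaller.

Let $w$ have content $B$ and end in $z$. Start with $k$ empty piles, and call a pile *open* until it receives a $z$. Deal the letters of $w$ in order, appending each to the least open pile and choosing the leftmost in a tie. An open pile is always available, and the result is a sequence $U=(u_1,\dots,u_k)$ of syllables.

Every sequence of syllables with total content $B$ comes from exactly one $w$. To recover $w$, replay the process, giving pile $i$ the next letter of $u_i$ whenever it is chosen.

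For a word $p$ without $z$, let $U_p$ list, in order of $i$, the letter following $p$ in each $u_i$ that begins with $p$. Piles only increase during the deal, so $w$ is the concatenation of the $U_p$ in increasing order of $p$.

Regard $U$ as a word in the alphabet of syllables. No syllable is a proper prefix of another. So an inversion $u_i>u_j$ of $U$ corresponds to an inversion within $U_p$, where $p$ is the longest common prefix of $u_i$ and $u_j$. Every inversion within a factor $U_p$ arises once in this way.

Let $M$ be the multiset of the $u_i$, and let $n_y$ count its members that begin with $y$. Adding the inversions between different factors gives
$$\operatorname{inv}w=\operatorname{inv}U+Q(M),\qquad Q(M)=\sum_{p<p'}\ \sum_{a>b}n_{pa}\,n_{p'b},$$
where $a$ and $b$ are letters. Every common divisor of the multiplicities in $M$ divides $Q(M)$.

**Step 3: recurse.** For each $M$, we now have the words $U$ of content $M$ with $\operatorname{inv}U\equiv r-Q(M)\pmod k$. Since $k<m$, induction matches them with the necklaces of content $M$ whose frequency divides $r-Q(M)$. The frequency of any necklace of content $M$ divides $Q(M)$, so these are the ones whose frequency divides $r$.

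Finally, concatenate the syllables. As $M$ varies, concatenation is a frequency-preserving bijection from necklaces of syllables to necklaces of content $B$. Its inverse cuts after each $z$. ∎

Step 1 is a form of the cyclic "Hermite reciprocity" studied in [EJP], and cutting into syllables is the idea of Lazard elimination.

Theorem 5 also answers a question arising from Chan's work [Ch] and listed as open in [DE, §2.4]. For odd $m$, it asks for a bijection between the $k$-subsets of $\{1,\dots,m\}$ with sum divisible by $m$ and the binary necklaces of length $m$ with $k$ ones. By (6), the subsets correspond to the binary words with $k$ ones and $\operatorname{inv}\equiv-\binom k2\pmod m$. Every frequency is an odd divisor of $k$, so it divides $\binom k2$. Thus $r=-\binom k2$ gives the required bijection.
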